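\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newtheorem{observation}{Observation}

\begin{document}

\title{Enumerating Minimal Connected Vertex Covers \\ from a Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\pagestyle{plain}
\maketitle

\begin{abstract}
Golovach, Heggernes and Kratsch proved that a graph on $n$ vertices has at most $1.8668^n$ minimal connected vertex covers, and that they can be listed in time $O(1.8668^n)$. Their proof analyzes a branching algorithm by means of a case distinction, an entropy estimate and a maximization done by computer. We give a short proof that needs only a maximal matching and the binomial theorem. It yields the slightly better bound $1.864^n$, and the corresponding algorithm consists of two nested loops.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a classical theorem of Moon and Moser~\cite{MoonM65}, no graph on $n$ vertices has more than $3^{n/3}$ minimal vertex covers. The question becomes harder when the covers are required to be connected, because a vertex may then be needed only to hold the cover together. Golovach, Heggernes and Kratsch~\cite{GHK18} initiated the study of this variant. Their main theorem~\cite[Theorem~3]{GHK18} bounds the number of minimal connected vertex covers of an arbitrary graph by $1.8668^n$ and the time to enumerate them by $O(1.8668^n)$. To prove it, they branch until the undecided vertices form an independent set, and then try all small subsets of that set. The analysis counts the nodes of the search tree according to the number $h$ of decided vertices, and treats $h\geq n/3$ and $h<n/3$ separately. The second case leads to an entropy expression, which is maximized by computer.

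Here we show that the search tree can be replaced by one maximal matching, fixed in advance. Suppose that it has $k$ edges. A vertex cover meets each of these edges in one of three ways, and these choices force a vertex cover with at most $k$ components. Fewer than $k$ of the $n-2k$ unmatched vertices are then needed to connect it. Hence there are at most
$$3^k\sum_{i=0}^{k-1}\binom{n-2k}{i}$$
minimal connected vertex covers, and the binomial theorem shows that this is at most $1.864^n$, whatever the value of $k$.

The ingredients have appeared before. Guessing a vertex cover and then connecting it is the usual approach to the parameterized {\sc Connected Vertex Cover} problem~\cite{GuoNW07,MolleRR08}. Closest to our argument is the algorithm of Cygan~\cite{Cygan12}. It guesses the intersection of the solution with a fixed connected vertex cover, adds the vertices that this guess forces, and uses the fact that they create no new components. That a vertex cover with $c$ components is completed by at most $c-1$ vertices is used in~\cite{GHK18}, and is stated as a lemma by Kobayashi et al.~\cite{KKMMO23}. Trying three possibilities for each edge of a matching is folklore. Our contribution is to combine these ideas so that a single number $k$ controls the guesses, the components and the remaining vertices. The proof below relies on none of the cited results.

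Our aim is simplicity, and we claim no record for the constant. The bound of~\cite{GHK18} is still the one quoted in recent work~\cite[Section~11.5.1]{Gaspers26}. However, we recall that a master's thesis by Wingsternes at the University of Bergen obtains $2\cdot 1.7076^n$ with a more elaborate branching algorithm. We have not been able to consult this thesis, and report its result from memory.

\section{Preliminaries}\label{sec:defs}

All graphs are finite, simple and undirected, and $n$ is the number of vertices of the graph $G$ at hand. For $U\subseteq V(G)$, the subgraph induced by $U$ is $G[U]$, and $N_G(U)$ is the set of vertices outside $U$ that have a neighbor in $U$. We call $U$ \emph{connected} if $G[U]$ is connected, and a \emph{vertex cover} if it contains an endpoint of every edge. A connected vertex cover is \emph{minimal} if it does not properly contain another one. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{maximal} if every edge of $G$ shares an endpoint with one of its edges. The notation $O^*$ hides factors polynomial in $n$.

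We assume throughout that $G$ has an edge. Otherwise its minimal connected vertex covers are the empty set alone or the $n$ singletons, depending on whether the empty set counts as connected, and our theorem is trivial.

A connected vertex cover $U$ is minimal exactly when no set $U\setminus\{u\}$ with $u\in U$ is a connected vertex cover. Indeed, if $U'\subsetneq U$ is a connected vertex cover, then every vertex of $U\setminus U'$ has a neighbor, and all its neighbors are in $U'$. So every set between $U'$ and $U$ is a connected vertex cover as well. Minimal connected vertex covers can therefore be recognized in polynomial time.

The following observation is known~\cite{GHK18,KKMMO23}, and we include its proof.

\begin{observation}\label{obs:connect}
Let $U$ be a minimal connected vertex cover of $G$, and let $S\subseteq U$ be a vertex cover of $G$ such that $G[S]$ has $c$ components. Then $|U\setminus S|\leq c-1$.
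\end{observation}

\begin{proof}
We use induction on $c$. If $c=1$, then $U=S$ by minimality. If $c\geq 2$, take a shortest path in $G[U]$ among those that join two different components of $G[S]$. Its inner vertices lie outside $S$, so no two of them are adjacent, and hence there is exactly one, say $x$. Now $S\cup\{x\}\subseteq U$ is a vertex cover with at most $c-1$ components, and the induction hypothesis applies to it.\qed
\end{proof}

\section{General graphs}\label{sec:general}

We now prove the main theorem of~\cite{GHK18}, with a slightly smaller constant.

\begin{theorem}\label{thm:gen}
Every graph on $n$ vertices has at most $1.864^n$ minimal connected vertex covers. They can be listed without repetition in time $O^*(1.864^n)$, and hence in time $O(1.8668^n)$, using polynomial space.
\end{theorem}

\begin{proof}
Greedily compute a maximal matching $M$ of $G$, and let $k=|M|\geq 1$. Let $W$ be the set of its $2k$ endpoints, and let $I=V(G)\setminus W$. As $M$ is maximal, every edge of $G$ has an endpoint in $W$. We run the following algorithm.

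\medskip
\noindent
$\textsc{EnumCVC-match}(G,M)$
\begin{enumerate}
\item For every $B\subseteq W$ that contains at most one endpoint of each edge of $M$, set $S=(W\setminus B)\cup N_G(B)$ and perform Step~2.
\item For every $X\subseteq I\setminus S$ with $|X|\leq k-1$, test whether $S\cup X$ is a minimal connected vertex cover, and if so, output it.
\end{enumerate}

To prove correctness, let $U$ be a minimal connected vertex cover. Since $U$ covers the edges of $M$, the set $B=W\setminus U$ is considered in Step~1. The corresponding set $S$ consists of $U\cap W$ and the neighbors of the vertices of $B$. These neighbors are in $U$ because $U$ is a vertex cover, so $S\subseteq U$ and $U\setminus S\subseteq I$. Moreover, $S$ is a vertex cover: every edge has an endpoint in $W$, and either this endpoint is in $U\cap W$, or it is in $B$ and the other endpoint is in $N_G(B)$.

Next, $G[S]$ has at most $k$ components. At most $k$ of its components meet $W$, because each edge of $M$ meets at most one of them. No component avoids $W$: a vertex of $S\cap I$ has a neighbor in $U$, since $U$ is connected and meets $W$, and this neighbor lies in $U\cap W\subseteq S$. Observation~\ref{obs:connect} now gives $|U\setminus S|\leq k-1$, so Step~2 outputs $U$ for $X=U\setminus S$. It is output only once, because $U=S\cup X$ determines $B=W\setminus U$, and with it $S$ and $X$.

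To obtain the upper bound, we count the sets that are tested. There are $3^k$ choices for $B$, and $X$ is a set of fewer than $k$ of the $n-2k$ vertices of $I$. Let $t=0.864$, so that $t<1$ and $t(1+t)^2=3.0019\ldots>3$. As $t^{i-k}\geq 1$ for $i<k$, the number of tested sets is at most
\begin{align*}
3^k\sum_{i=0}^{k-1}\binom{n-2k}{i}
&\leq 3^k\sum_{i=0}^{n-2k}\binom{n-2k}{i}t^{i-k}\\
&=\Big(\frac{3}{t}\Big)^k(1+t)^{n-2k}\leq (1+t)^n=1.864^n.
\end{align*}
Finally, these sets can be generated one after another and tested in polynomial time each, using polynomial space. The running time is thus $O^*(1.864^n)$, which is $O(1.8668^n)$ because $1.864<1.8668$.\qed
\end{proof}

\section{Conclusions}

The general upper bound of Golovach, Heggernes and Kratsch follows from an arbitrary maximal matching and one application of the binomial theorem. The only numerical fact needed is $0.864\cdot 1.864^2>3$, which can be checked by hand. The same proof works with $1.864$ replaced by the real root $1.8637\ldots$ of $x^2(x-1)=3$.

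The count is better when the matching is large. For a perfect matching the set $I$ is empty, and only $3^{n/2}<1.7321^n$ sets are tested. It would be interesting to know whether an equally short argument gives a bound of $O^*(3^{n/2})$ for all graphs.

\begin{thebibliography}{9}

\bibitem{Cygan12}
Cygan, M.: Deterministic parameterized connected vertex cover. In: SWAT 2012. LNCS, vol.~7357, pp.~95--106. Springer (2012). arXiv:1202.6642

\bibitem{Gaspers26}
Gaspers, S.: Monotone local search with sample-dependent running times. arXiv:2611.01774 (2026)

\bibitem{GHK18}
Golovach, P.A., Heggernes, P., Kratsch, D.: Enumeration and maximum number of minimal connected vertex covers in graphs. European J. Combin. 68, 132--147 (2018). arXiv:1602.07504

\bibitem{GuoNW07}
Guo, J., Niedermeier, R., Wernicke, S.: Parameterized complexity of Vertex Cover variants. Theory Comput. Syst. 41, 501--520 (2007)

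\bibitem{KKMMO23}
Kobayashi, Y., Kurita, K., Mann, K., Matsui, Y., Ono, H.: Enumerating minimal vertex covers and dominating sets with capacity and/or connectivity constraints. arXiv:2308.16426 (2023)

\bibitem{MolleRR08}
M\"olle, D., Richter, S., Rossmanith, P.: Enumerate and expand: Improved algorithms for Connected Vertex Cover and Tree Cover. Theory Comput. Syst. 43, 234--253 (2008)

\bibitem{MoonM65}
Moon, J.W., Moser, L.: On cliques in graphs. Israel J. Math. 3, 23--28 (1965)

\end{thebibliography}

\end{document}
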